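# Maximal Symmetry Algebras of Discrete Dynamical Systems on Multidimensional Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear chain with nearest neighbour interactions is known to admit at most seven independent Lie point symmetries. We solve the corresponding problem for translation invariant systems $\ddot u_n=F(t,(u_{n+s})_{s\in S})$ on $\mathbb Z^d$, with any $d$ and any finite range. Let $V$ be the normalized volume of the convex hull of the stencil $S$. The largest finite dimension of the symmetry algebra is $2V+3$ for chains. For $d\ge2$ it is $(d+1)V$ or $(d+1)V+1$, according to an explicit parity condition, apart from finitely many small stencils. We also find the exact maximum for autonomous nearest neighbour systems on the cubic lattice in every dimension.

## 1 Introduction

### 1.1 Symmetries of Discrete Dynamical Systems

Chapter 4 of Winternitz's lectures [1] presents the symmetry classification, due to Levi and Winternitz [2], of the chains
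$$\ddot u_n=F_n(t,u_{n-1},u_n,u_{n+1}).$$
Its principal conclusion is that a nonlinear coupled chain has a symmetry algebra of dimension at most 7. We ask what replaces this number for other lattices and for longer interactions.

We consider the systems
$$\ddot u_n=F\big(t,(u_{n+s})_{s\in S}\big),\qquad n\in\mathbb Z^d,\tag{1.1}$$
under the following conditions.

1. The stencil $S\subset\mathbb Z^d$ is finite, contains $0$ and generates the group $\mathbb Z^d$.
2. The interaction $F(t,x)$ is real analytic on the product of an open interval and an open convex subset of $\mathbb R^S$. It is the same at every site.
3. The interaction is nonlinear and coupled. That is, some $F_{rs}=\partial^2F/\partial x_r\partial x_s$ is not identically zero, and $F_s=\partial F/\partial x_s\not\equiv0$ for all $s\in S\setminus\{0\}$.
4. As in [1], the symmetry algebra $\mathfrak g$ consists of analytic vector fields
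$$X=\tau(t)\partial_t+\sum_n\phi_n(t,u_n)\partial_{u_n}.\tag{1.2}$$

Let $\Delta$ be the convex hull of $S$ and put $V=d!\operatorname{vol}\Delta$. Let $N(S)$ be the largest finite value of $\dim\mathfrak g$ among the systems with stencil $S$.

### 1.2 Comments on Earlier Work

The method of [2] builds the possible algebras one generator at a time, for a fixed stencil. It was applied to chains with two species in [3, 4]. The closest work to ours is that of Ste-Marie and Tremblay [5] on the triangular lattice. They allow site dependent forces, subject to an isotropy assumption and a restriction on the site dependence. They report the maximal dimensions 12 for Abelian and 13 for nonsolvable algebras. We do not impose isotropy. The form (1.2) of the generators is discussed in [6, 7].

We use the theorems of Kushnirenko and Bernstein [8, 9] to treat all stencils at once. Shift symmetries that are polynomial in the position, like those of Section 6, are also familiar from the theory of multipole conservation laws [10].

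### 1.3 Main Results

**Theorem 1.** *For $d=1$ we have $N(S)=2V+3$, where $V=\max S-\min S$.*

Put $\varepsilon(S)=1$ if $0$ is not a vertex of $\Delta$ and some homomorphism $\mathbb Z^d\to\{\pm1\}$ equals $-1$ on all of $S\setminus\{0\}$. Otherwise put $\varepsilon(S)=0$.

**Theorem 2.** *Let $d\ge2$, and let $(d,V)$ be different from $(2,1)$, $(2,2)$, $(2,3)$ and $(3,1)$. Then*
$$N(S)=(d+1)V+\varepsilon(S).$$
*In the four excluded cases, $(d+1)V+\varepsilon(S)\le N(S)\le3V+2$.*

For nearest neighbour interactions the values are as follows.

| Lattice | chain | square | triangular | simple cubic | body centred cubic | face centred cubic |
|---|---|---|---|---|---|---|
| $V$ | 2 | 4 | 6 | 8 | 12 | 20 |
| $N(S)$ | 7 | 13 | 18 | 33 | 49 | 80 |

The systems attaining the bound of Theorem 2 depend explicitly on time. For autonomous systems the answer is different.

**Theorem 3.** *Let $d\ge2$ and $S=\{0,\pm e_1,\dots,\pm e_d\}$. Among interactions independent of $t$, the largest finite value of $\dim\mathfrak g$ is*
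$$2^{d+1}+\binom{d}{\lfloor d/2\rfloor+1}+3.$$

*Comment*: This gives 12 on the square lattice and 22 on the simple cubic lattice.

## 2 General Formalism

### 2.1 The Determining Equation

We apply the prolongation of (1.2) to eq. (1.1). As in [1, Section 4.1], the coefficients of $\dot u_n^2$ and $\dot u_n$ give
$$\phi_n=(\tfrac12\dot\tau+a_n)u_n+\beta_n(t),$$
with constants $a_n$. What remains is the identity
$$\tfrac12\dddot\tau\,x_0+\ddot\beta_n+(a_n-\tfrac32\dot\tau)F=\tau F_t+\sum_{s\in S}\big[(\tfrac12\dot\tau+a_{n+s})x_s+\beta_{n+s}\big]F_s,\tag{2.1}$$
which must hold for all $n,t,x$.

We write $X=(\tau,a,\beta)$. Translations of the lattice act on $\mathfrak g$. A direct calculation shows that every commutator has $a=0$, and that
$$[(\tau,a,\beta'),(0,0,\beta)]=\big(0,0,\tau\dot\beta-(\tfrac12\dot\tau+a)\beta\big).\tag{2.2}$$

We introduce four spaces:

- $\mathfrak v$ is the ideal of symmetries with $\tau=0$.
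- $\mathfrak b\subset\mathfrak v$ is the Abelian ideal of *shifts*, for which also $a=0$.
- $A\cong\mathfrak v/\mathfrak b$ is the space of sequences $a$ occurring in $\mathfrak v$.
- $\mathfrak t\cong\mathfrak g/\mathfrak v$ is the algebra of the fields $\tau\partial_t$ occurring in $\mathfrak g$.

Thus
$$\dim\mathfrak g=\dim\mathfrak b+\dim A+\dim\mathfrak t.\tag{2.3}$$
By Lie's classification of vector fields on a line [11], a finite-dimensional $\mathfrak t$ has dimension at most 3, with equality only for $\mathrm{sl}(2,\mathbb R)$. We complexify these spaces when convenient.

The ring $R=\mathbb C[T_1^{\pm1},\dots,T_d^{\pm1}]$ acts on sequences by $(T^s\beta)_n=\beta_{n+s}$. For an ideal $K$, the space $K^\perp$ of sequences annihilated by $K$ is the dual of $R/K$. We identify $\sum p_sT^s$ with the linear form $\sum p_sx_s$.

The *columns* of the Hessian of $F$ are the polynomials
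$$P_r(t,x)=\sum_sF_{rs}(t,x)T^s.$$
Let $W_t$ be their span for fixed $t$, as $r$ and $x$ vary, and let $W=\sum_tW_t\ne0$. Let $J$ be the ideal generated by $W$, and let $Z\subset(\mathbb C^*)^d$ be its zero set.

Applying $\partial_{x_r}\partial_{x_s}$ to (2.1), we find that every symmetry satisfies
$$\tau\,\partial_tP_r+\sum_sa_{n+s}F_{rs}T^s\in W_t\qquad\text{for all }n,r,t,x.\tag{2.4}$$

Throughout, $t_0$ is a generic time and $W_*=W_{t_0}$. Generic means that $\dim W_*$ is maximal, that $W_*$ and $W$ have the same support, that $F_s(t_0,\cdot)\not\equiv0$ for $s\neq0$, and that the Wronskians used below do not vanish. By analyticity, only countably many times are excluded.

### 2.2 Some Results on Laurent Polynomials

We normalize mixed volumes by $\operatorname{MV}(\Delta,\dots,\Delta)=V$ and use the following facts [8, 9].

1. The number of isolated zeros in $(\mathbb C^*)^d$ of $d$ Laurent polynomials, counted with multiplicity, is at most the mixed volume of their Newton polytopes.
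2. If this number equals the mixed volume and is positive, no truncation of the system to proper faces has a zero in the torus.
3. For generic coefficients equality holds and all zeros are simple.

For a polytope $\Pi$ put $\deg\Pi=\operatorname{MV}(\Pi,\Delta,\dots,\Delta)$. For $0\neq H\in R$, let $\deg H$ be the degree of its Newton polytope. The degree is monotone, translation invariant and additive under Minkowski sums. A translate of $-\Pi$ lies in $d\,\Pi$ [12], so
$$\deg(\Pi-\Pi)\le(d+1)\deg\Pi.\tag{2.5}$$

**Lemma 1.** *Let $U$ be a space of polynomials supported in $S$, and let $K$ be the ideal it generates. Suppose that $K$ has finitely many zeros.*

*(a) For $H\ne0$ we have $\dim R/(H,K)\le\deg H$ and $\dim R/(H,K^2)\le d\deg H$. In particular $\dim R/K\le V$.*

*(b) Let $d\ge2$, let $H,H'$ be nonzero and coprime, and let $H'$ be supported in a translate of $\Delta$. Then $\dim R/(H,H',K^2)\le(d-1)\deg H$.*

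*(c) If $\dim R/K=V$, then $\dim U=d$, the support of $U$ has convex hull $\Delta$, and every element of $K$ supported in $S$ lies in $U$.*

*Proof.* A generic element of $U$ does not vanish identically on a given variety of positive dimension. Hence, for generic $P_i\in U$, the ideal $K_1=(H,P_2,\dots,P_d)$ has finitely many zeros, and $\dim R/K_1\le\deg H$. The ideal $K_2=(H)+(P_2,\dots,P_d)^2$ lies in $(H,K^2)$, and $K_1/K_2$ is an $R/K_1$-module with $d-1$ generators. This proves (a).

For (b), repeat the argument with $H,H',P_3,\dots,P_d$. There are now $d-2$ generators.

In case (c), take generic $P_1,\dots,P_d\in U$. Then $V=\dim R/K\le\dim R/(P_1,\dots,P_d)\le V$. So the $P_i$ generate $K$, are linearly independent and have Newton polytope $\Delta$. By fact 2, they have no common zero on the boundary of the toric variety of $\Delta$.

The graded ring $\bigoplus_k\langle T^m:m\in k\Delta\rangle$ is Cohen–Macaulay [13] of dimension $d+1$. The $P_i$ generate in it an ideal of height $d$, which is therefore unmixed. Its associated primes are points of the torus, so monomials are nonzerodivisors modulo this ideal. An element of $K$ supported in $S$ thus belongs to the degree one part of the ideal, which is $\langle P_1,\dots,P_d\rangle$. ∎

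## 3 The Abelian Ideal of Shifts

Fix a point $x^*$ and put $L(t)=\sum_sF_s(t,x^*)T^s$. By (2.1), the shifts are the solutions of
$$\ddot\beta=L(t)\beta,\qquad W_t\,\beta(t)=0.\tag{3.1}$$
So $\mathfrak b$ is an $R$-module. By analyticity, a shift is determined by $\beta$ and $\dot\beta$ at one time.

Each $z\in Z$ provides the shifts $\beta_n=z^ny(t)$, where $\ddot y=L(t)|_{T=z}\,y$. *Hence $\mathfrak g$ is infinite-dimensional whenever $Z$ is infinite.*

**Lemma 2.** *If $\beta\in\mathfrak b$ and $\beta(t_1)=0$, then $J\dot\beta(t_1)=0$. Moreover $J^2\mathfrak b=0$, and*
$$\dim\mathfrak b\le\dim R/J+\dim R/(W_*,J^2).\tag{3.2}$$

*Proof.* If $\beta(t_1)=0$, the Taylor series of $\beta$ at $t_1$ is $(t-t_1)\sigma(t)\dot\beta(t_1)$, where $\sigma$ is a unit of $R[[t-t_1]]$. For any column $P$, the relation $P(t)\beta(t)=0$ then shows that all Taylor coefficients of $P$ annihilate $\dot\beta(t_1)$. Hence $J\dot\beta(t_1)=0$.

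Now let $\beta\in\mathfrak b$ be arbitrary and $P\in W_{t_1}$. The shift $P\beta$ vanishes at $t_1$. By the first statement, $HP\beta$ has zero Cauchy data at $t_1$ for every $H\in J$, so it is zero. Since $t_1$ is arbitrary, $J^2\beta=0$.

Finally, $\beta\mapsto\beta(t_0)$ maps $\mathfrak b$ into $(W_*,J^2)^\perp$, and its kernel embeds into $J^\perp$. ∎

For finite $Z$, Lemmas 1(a) and 2 give
$$\dim\mathfrak b\le V+dV=(d+1)V.\tag{3.3}$$
Equality restricts the linear part of the interaction.

**Lemma 3.** *Let $d\ge2$, $\dim W_*=1$ and $\dim\mathfrak b=(d+1)V$. Then $\dim R/J=V$ and $L(t_0)\in W+\mathbb C\cdot1$.*

*Proof.* Equality in (3.3) forces $\dim R/J=V$, so $\dim W=d$ by Lemma 1(c). Let $P(t)$ span $W_t$ near $t_0$. Then $P,\dot P,\dots,P^{(d-1)}$ form a basis of $W$. After multiplying $P$ by a scalar function, we have
$$P^{(d)}=\sum_{j\le d-2}\omega_j(t)P^{(j)}.$$

For $\beta\in\mathfrak b$ put $m_j=P^{(j)}\beta$ and $m_j'=P^{(j)}\dot\beta$, evaluated at $t_0$. We have $m_0=0$. Consider the map
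$$\mathfrak b\to(J^\perp)^{d-1},\qquad\beta\mapsto(m_1,\dots,m_{d-1}).$$
On its kernel $J\beta(t_0)=0$, so the kernel has dimension at most $2V$ by Lemma 2. The map is therefore onto. Given $\gamma\in J^\perp$, choose $\beta$ with $m_0=\dots=m_{d-2}=0$ and $m_{d-1}=\gamma$.

Differentiating $P\beta=0$ $k$ times and using (3.1), we obtain
$$m_k+km'_{k-1}+\tbinom k2Lm_{k-2}+\tbinom k3\big(Lm'_{k-3}+\dot Lm_{k-3}\big)+\dots=0.$$
The dots stand for an $R$-linear combination of the $m_j,m_j'$ with $j\le k-4$.

The equations with $k\le d-1$ give $m_j'=0$ for $j\le d-3$, and $m'_{d-2}=-\gamma/(d-1)$. The differential equation for $P$ then gives $m_{d+1}=\omega_{d-2}\gamma$ and $m_d'=-\omega_{d-2}\gamma/(d-1)$. The equation with $k=d+1$ becomes
$$\Big(\frac{d(d+1)}3L(t_0)-\frac{2\,\omega_{d-2}(t_0)}{d-1}\Big)\gamma=0.$$
Since $\gamma$ is arbitrary, the polynomial in parentheses lies in $J$. By Lemma 1(c) it lies in $W$. ∎

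## 4 Scalings and Transformations of Time

### 4.1 Systems without Shifts

**Lemma 4.** *If $Z=\emptyset$ and $\mathfrak g$ is finite-dimensional, then $\dim\mathfrak g\le V+3$.*

*Proof.* Here $J=R$, so $\mathfrak b=0$ and $\mathfrak v\cong A$ is Abelian. Suppose $A\ne0$. By translation invariance, each of the countably many functionals $a\mapsto a_n$ is nonzero on $A$. So $\mathfrak v$ contains an element
$$X^*=\sum a_n^*\big(u_n-\gamma_n(t)\big)\partial_{u_n}$$
with all $a_n^*\neq0$.

Commutation with $X^*$ forces every element of $\mathfrak v$ to have the form $\sum a_n(u_n-\gamma_n)\partial_{u_n}$. Applying this to the translates of $X^*$, we see that $\gamma_n=\gamma(t)$ does not depend on $n$. By (2.1), $A$ is then the solution space of
$$a_n(F-\ddot\gamma)=\sum_sa_{n+s}(x_s-\gamma)F_s\qquad\text{for all }n,t,x.$$
Thus $A=K^\perp$ for an ideal $K$ generated by polynomials supported in $S$. Since $A$ is finite-dimensional, $K$ has finitely many zeros. Lemma 1(a) gives $\dim A\le V$. ∎

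### 4.2 Periodicity of the Scalings

In the rest of Section 4, and in Section 5.1, $Z$ is finite and nonempty.

**Lemma 5.** *The algebra $\mathfrak g$ is finite-dimensional. The sequences $a$ of all its elements are periodic under a common sublattice of finite index. If $\mathfrak t\ne0$, then $W_*=W$ and $\dim\mathfrak b\le2\dim R/J$.*

*Proof.* Take $z\in Z$ and two independent shifts $z^ny_1(t)$ and $z^ny_2(t)$. Their Wronskian is nonzero, so by (2.2) a symmetry commuting with both has $\tau=0$ and $a=0$. Hence $\mathfrak g/\mathfrak b$ embeds into the endomorphisms of the finite-dimensional space $\mathfrak b$.

Let $Y\subset(J^2)^\perp$ be the span of all values $\beta(t)$ of shifts. It is finite-dimensional and translation invariant, and it contains $z^n$ and all $\dot\beta(t)$. By (2.2), $aY\subset Y$ for every symmetry.

The sequences $a$ with $aY\subset Y$ form a translation invariant unital algebra. It is finite-dimensional, because $a\mapsto az^n$ is injective. Such an algebra is spanned by the indicator functions of a finite partition of $\mathbb Z^d$. Translations permute the parts, and periodicity follows.

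If $\tau\ne0$, average (2.4) over a period in $n$. We get $\tau\,\partial_tP_r\in W_t$ for all columns. So $W_t$ is constant on an interval, and it equals $W$ there by analyticity. Now (3.2) gives $\dim\mathfrak b\le2\dim R/J$. ∎

It follows that the complexification of $A$ has a basis $\mathcal X$ consisting of characters of $\mathbb Z^d$ of finite order. Let $G$ be the finite group they generate. Let $\Lambda\subset\mathbb Z^d$ be the common kernel of its elements. We regard $G$ as a subgroup of $(\mathbb C^*)^d$.

By (2.4) with $\tau=0$, each $W_t$ is invariant under the substitutions $T\mapsto\chi T$, $\chi\in G$. This has two consequences.

1. The group $G$ preserves $J$ and acts freely on $Z$. Hence $|G|$ divides $\dim R/J$.
2. We have $W_*=\bigoplus_{c\in C}W_*^c$. Here $C$ is a set of cosets of $\Lambda$, and $W^c_*\ne0$ is supported in $c$.

### 4.3 The Form of the Interaction

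**Lemma 6.** *Suppose $\mathcal X\neq\emptyset$.*

*(a) The set $C$ generates $\mathbb Z^d/\Lambda$. So each $\chi\in G$ is determined by its values on $C$.*

*(b) There are real numbers $p_c$, nonzero whenever $\dim W_*^c=1$, such that*
$$\sum_{c\in C}p_c\,\chi(c)=1\qquad\text{for all }\chi\in\mathcal X.\tag{4.1}$$

*(c) If $|C|=1$, then $|\mathcal X|=1$. If $\dim W_*=1$, the character in $\mathcal X$ is real and equals $-1$ on the support of $W$.*

*(d) If $\dim\mathfrak t=3$, then $1\notin\mathcal X$ and $\dim W_*\geq2$.*

*Proof.* Let $\xi^c$ be a real basis of $W^c_*$, regarded as linear forms in $x$, and put $\xi=(\xi^c)_{c\in C}$. Choose a complement of $W_*$ that is graded by the cosets. Then
$$F(t_0,x)=\ell(x)+f(\xi),$$
where $\ell$ is a linear form in this complement. The function $f$ is not affine, and it depends on each of its arguments.

For $(0,a,\beta)\in\mathfrak v$, eq. (2.1) at $n=0$, $t=t_0$ reads
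$$a_0f-\sum_c\big(a_c\xi^c+\xi^c(\beta)\big)\cdot\partial_{\xi^c}f=\sum_s(a_s-a_0)\ell_sx_s+\text{const},\tag{4.2}$$
where $a_c$ is the value of $a$ on $c$. The linear form on the right lies in the complement and is a function of $\xi$, so it vanishes. Hence $\ell$ is supported in $\Lambda$. Every nonzero point of $S$ lies in the support of $\ell$ or of $W_*$, and $S$ generates $\mathbb Z^d$. This proves (a).

The affine vector fields $\sum_c(a_c\xi^c+\xi^c(\beta))\cdot\partial_{\xi^c}$ commute, because $[\mathfrak v,\mathfrak v]\subset\mathfrak b$ and $\xi(\beta)=0$ for shifts. Choose $a^*\in A$ vanishing nowhere. Its field has exactly one zero, which is then a zero of all these fields. Move the origin of $\xi$ to that point and put
$$\theta_c=\xi^c\cdot\partial_{\xi^c},\qquad D_a=a_0-\sum_ca_c\theta_c.$$
Eq. (4.2) says that each $D_af$ is constant. Adding a constant to $f$, we arrange $D_{a^*}f=0$. Then $a_0^*D_af=D_{a^*}D_af=D_aD_{a^*}f=0$. Consequently
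$$\sum_c\chi(c)\,\theta_cf=f\qquad\text{for all }\chi\in\mathcal X.\tag{4.3}$$
If $\dim W^c_*=1$, then $\theta_cf\not\equiv0$. So (b) holds with $p_c=\theta_cf/f$, evaluated at a generic point.

If $C=\{c\}$, then (4.1) fixes $\chi(c)$ and shows that it is $\pm1$. By (a), $\chi$ is unique and real. By (4.3), $f$ is homogeneous of degree $\chi(c)$. A nonlinear function of one variable cannot be homogeneous of degree $1$. This proves (c).

For (d), put $\theta=\sum\theta_c$. If $1\in\mathcal X$ or $\dim W_*=1$, we have $\theta f=pf$ with $p=\pm1$. Suppose also that $\mathfrak t\cong\mathrm{sl}(2,\mathbb R)$. This algebra is perfect and commutators have $a=0$. So there is a symmetry with $a=0$, $\tau(t_0)=0$ and $\dot\tau(t_0)=2$.

For this symmetry, (2.1) says that $(\theta+\partial_b+3)f$ is affine, where $\partial_b$ is a constant vector field. The Hessian $h$ of $f$ therefore satisfies $\partial_bh=-(p+3)h$. The two sides are homogeneous of degrees $p-3$ and $p-2$, so both vanish. Then $h=0$, a contradiction. ∎

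## 5 Upper Bounds

### 5.1 Symmetries that Fix the Time

The main step is to show that scalings can only be gained by losing shifts, with a single exception.

**Proposition 1.** *If $\dim W_*\ge2$, then $\dim\mathfrak v\le(d+1)V$. If $\dim W_*=1$, then $\dim\mathfrak b\le(d+1)V$ and $\dim A\le1$.*

*Proof.* The second statement follows from (3.3) and Lemma 6(c). For the first, (3.3) allows us to assume $\mathcal X\ne\emptyset$.

Write $W_*=QW'$, where $Q$ is a greatest common divisor of $W_*$ in $R$. For $\chi\in G$, the polynomial $Q(\chi T)$ is another such divisor with the same Newton polytope, hence a scalar multiple of $Q$. We may therefore take $Q$ supported in $\Lambda$. Then $W'=\bigoplus_cW'^c$ with $W^c_*=QW'^c$.

Let $\Delta'$ be the convex hull of the support of $W'$, and put $q=\deg Q$, $q'=\deg\Delta'$. The sum of $\Delta'$ and the Newton polytope of $Q$ lies in $\Delta$, so
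$$q+q'\le V.\tag{5.1}$$
Let $Z'$ be the set of points of $Z$ at which all of $W'$ vanishes. It is invariant under $G$.

*Case 1: $Z'\neq\emptyset$.* This requires $d\ge2$. Choose two nonzero coprime elements of $W'$. By Lemma 1(a,b),
$$|Z'|\le q',\qquad\dim R/(W',J^2)\le(d-1)q'.$$
Multiplication by $Q$ gives an exact sequence
$$R/(W',J^2)\to R/(W_*,J^2)\to R/(Q,J^2)\to0.$$
Together with (3.2) and (5.1), it yields
$$\dim\mathfrak b\le V+dq+(d-1)q'\le(d+1)V-q'.$$
On the other hand, $\dim A\le|G|\le|Z'|\le q'$. Adding the two bounds proves the claim.

*Case 2: $Z'=\emptyset$.* Now $(W',J^2)=R$, so $Q\in(W_*,J^2)\subset J$. By Lemma 1(a) and (3.2),
$$\dim\mathfrak b\le(d+1)q\le(d+1)(V-q').\tag{5.2}$$

We construct a polynomial $H\neq0$, supported in $\Delta'-\Delta'$, that vanishes on $\mathcal X$.

- If some $W'^c$ has dimension at least 2, its support contains two points $s\ne s'$. Take $H=T^{s-s'}-1$.
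- Otherwise $|C|\ge2$, and all $p_c$ in (4.1) are nonzero. Pick $s_c$ in the support of $W'^c$ and put $B=\sum p_cT^{s_c}$. Take $H=B(T)B(T^{-1})-1$. It is nonzero because $B$ is not a monomial, and $H(\chi)=|B(\chi)|^2-1=0$ on $\mathcal X$.

For $z\in Z$, the polynomial $H(T/z)$ vanishes on $z\mathcal X\subset Z$. By Lemma 1(a) and (2.5),
$$\dim A=|\mathcal X|\le\deg H\le(d+1)q'.$$
Adding this to (5.2) completes the proof. ∎

### 5.2 The Upper Bounds in Theorems 1 and 2

Let $\mathfrak g$ be finite-dimensional, so that $Z$ is finite. If $Z=\emptyset$, the bound $V+3$ of Lemma 4 does not exceed any of the stated upper bounds. So assume $Z\ne\emptyset$.

**Chains.** Let $d=1$. If $\dim\mathfrak v\le2V$, then $\dim\mathfrak g\le2V+3$. Otherwise Proposition 1 gives $\dim\mathfrak v=2V+1$, $\dim W_*=1$ and $\mathcal X\ne\emptyset$. Lemma 6(d) then gives $\dim\mathfrak t\le2$. Again $\dim\mathfrak g\le2V+3$.

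**The case $d\ge2$, $\mathfrak t=0$.** By Proposition 1, $\dim\mathfrak g\le(d+1)V+1$. Equality requires $\dim W_*=1$, $\dim\mathfrak b=(d+1)V$ and $\mathcal X=\{\chi\}$.

In that situation Lemma 3 shows that $\sum_sF_s(t_0,x)T^s\in W+\mathbb C\cdot1$ for all $x$. So $S\setminus\{0\}$ lies in the support of $W$, on which $\chi=-1$ by Lemma 6(c). This support does not contain $0$, and its convex hull is $\Delta$ by Lemma 1(c). Hence $\varepsilon(S)=1$.

Thus $\dim\mathfrak g\le(d+1)V+\varepsilon(S)$. In the four excluded cases this is at most $3V+2$.

**The case $d\ge2$, $\mathfrak t\ne0$.** Put $E=\dim R/J\le V$. Lemma 6(d) implies $\dim A+\dim\mathfrak t\le|G|+2$. By Lemma 5, and since $|G|$ divides $E$,
$$\dim\mathfrak g\le2E+|G|+2\le3E+2\le3V+2.\tag{5.3}$$
For $d\ge3$ this is at most $(d+1)V$, unless $(d,V)=(3,1)$.

It remains to prove $\dim\mathfrak g\le3V$ for $d=2$ and $V\ge4$. This follows from (5.3) if $E<V$ or if $|G|\le V/2$. The only other possibility is $E=|G|=V$. Then $\dim W=2$ by Lemma 1(c).

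If $|\mathcal X|\le1$, we have $\dim\mathfrak g\le2V+4\le3V$.

If $|\mathcal X|\ge2$, Lemma 6 gives $C=\{c_1,c_2\}$ and
$$p_1\chi(c_1)+p_2\chi(c_2)=1,\qquad p_1p_2\ne0.$$
The number $p_1\chi(c_1)$ lies on two fixed circles, centred at $0$ and $1$. So $\mathcal X=\{\chi,\bar\chi\}$, neither $\chi(c_1)$ nor $\chi(c_2)$ is real, and $\chi$ has order $|G|=V$. For $V=4$ the left side of the equation would be purely imaginary. Hence $V\ge5$, and $\dim\mathfrak g\le2V+5\le3V$. ∎

## 6 Examples of Maximal Symmetry Algebras

The two examples below complete the proofs of Theorems 1 and 2. In both, $P_1,\dots,P_d$ are generic real polynomials whose common support has convex hull $\Delta$, so they have $V$ simple common zeros. In both, $W=\langle P_1,\dots,P_d\rangle$, so $\mathfrak g$ is finite-dimensional by Lemma 5.

**Example 1.** Take the $P_j$ with support $S$ and consider
$$\ddot u_n=\sum_{j=1}^d(P_ju)_n^{-3}.$$
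Each $z\in Z$ gives the shifts $z^n$ and $tz^n$. The interaction is homogeneous of degree $-3$, so (2.1) also holds for $\tau=1,t,t^2$ with $a=\beta=0$. We obtain $2V+3$ symmetries. For $d=1$ this proves Theorem 1.

**Example 2.** Take the $P_j$ with support $S$ if $\varepsilon(S)=0$, and with support $S\setminus\{0\}$ if $\varepsilon(S)=1$. Consider
$$\ddot u_n=\frac1{(P(t)u)_n},\qquad P(t)=P_1+tP_2+\dots+t^{d-1}P_d.$$
The shifts are the solutions of $\ddot\beta=0$, $P(t)\beta=0$.

For $z\in Z$ we have $P_j(n_iz^n)=z_i(\partial_iP_j)(z)\,z^n$. Since the zero is simple, there are independent linear forms $\lambda_k(n)$ with $P_j(\lambda_kz^n)=\delta_{jk}z^n$. Each $z$ thus gives $d+1$ independent shifts:
$$z^n,\qquad tz^n,\qquad\big(\lambda_{k+1}(n)-t\lambda_k(n)\big)z^n\quad(1\le k\le d-1).$$
Their real and imaginary parts span a real space of dimension $(d+1)V$.

If $\varepsilon(S)=1$, with homomorphism $\chi$, then $\sum\chi(n)u_n\partial_{u_n}$ is one more symmetry. This proves Theorem 2.

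On the square lattice an explicit extremal system is
$$\ddot u_n=\big[u_{n+e_1}-u_{n-e_1}+t\,(u_{n+e_2}-u_{n-e_2})\big]^{-1}.$$
Its 13 symmetries are the scaling $\sum(-1)^{n_1+n_2}u_n\partial_{u_n}$ and the shifts
$$z^n,\qquad tz^n,\qquad(z_2n_2-tz_1n_1)z^n,\qquad z\in\{\pm1\}^2.$$

## 7 Autonomous Systems on the Cubic Lattice

We now prove Theorem 3. Here $V=2^d$. Put
$$\mu(m)=\binom m{\lfloor m/2\rfloor+1}.$$
Pascal's rule gives
$$\mu(m)\le\mu(m+1),\qquad2\mu(m)\le\mu(m+2),\qquad\tbinom m{\lfloor m/2\rfloor}\le\mu(m+1).\tag{7.1}$$

Given $l$ nonzero real numbers, at most $\binom l{\lfloor l/2\rfloor}$ choices of signs produce a prescribed sum [14]. If that sum is nonzero, the bound improves to $\mu(l)$. Indeed, we may take the numbers and the sum positive. The sets of plus signs then form an intersecting antichain, and Milner's theorem [15] bounds such a family by $\mu(l)$. This use of Milner's theorem is known; see [16].

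### 7.1 The Upper Bound

By Lemma 4 we may assume that $Z$ is finite and nonempty. Lemma 5 gives $W_*=W$ and $\dim\mathfrak b\le2^{d+1}$. It suffices to prove $|\mathcal X|\le\mu(d)$, and we may assume $\mathcal X\ne\emptyset$.

First we show that $2e_i\in\Lambda$ for all $i$. Suppose that $e_i$ lies in a coset $c\ne-c$. Define a homomorphism $\sigma:\mathbb Z^d\to\mathbb Z$ by
$$\sigma(e_j)=1\ \text{ if }e_j\in c,\qquad\sigma(e_j)=-1\ \text{ if }e_j\in-c,\qquad\sigma(e_j)=0\ \text{ otherwise}.$$
It is constant on the intersection of $S$ with each coset. So the substitutions $T^s\mapsto\lambda^{\sigma(s)}T^s$, $\lambda\in\mathbb C^*$, preserve $W$, and hence $Z$. This is impossible for a finite nonempty $Z$.

Thus all $\chi\in\mathcal X$ take the values $\pm1$, and $e_i$ and $-e_i$ lie in the same coset.

Since $Z\ne\emptyset$, the space $W$ contains no monomial. A nonzero coset $c\in C$ containing only one pair $\pm e_i$ therefore has $\dim W_*^c=1$, and so $p_c\ne0$. Among the nonzero cosets in $C$, let $l$ have $p_c\ne0$ and let $k$ have $p_c=0$. Counting pairs, we get $l+2k\le d$.

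If the zero coset is not in $C$, then (4.1) prescribes the value 1 for a signed sum of $l$ nonzero numbers. By Lemma 6(a) and (7.1),
$$|\mathcal X|\le2^k\mu(l)\le\mu(l+2k)\le\mu(d).$$

If the zero coset is in $C$, it contains a pair $\pm e_i$. Then $l+2k\le d-1$, and
$$|\mathcal X|\le2^k\tbinom l{\lfloor l/2\rfloor}\le\mu(l+1+2k)\le\mu(d).$$

### 7.2 Systems Attaining the Bound

Consider
$$\ddot u_n=\prod_{i=1}^d(u_{n+e_i}-u_{n-e_i})^{p_i},\qquad\sum p_i=-3.$$
For odd $d\geq3$ take all $p_i=\pm1$. For even $d$ take $p_d=-2$ and the other $p_i=\pm1$.

The Hessian with respect to the $d$ differences is nondegenerate. So $Z=\{\pm1\}^d$ and $\mathfrak g$ is finite-dimensional. It contains $2^{d+1}$ shifts, and it contains $\mathrm{sl}(2,\mathbb R)$ as in Example 1.

Every $\chi\in\{\pm1\}^d$ with $\sum p_i\chi_i=1$ gives a further symmetry $\sum\chi^nu_n\partial_{u_n}$. For odd $d$ there are $\binom d{(d+1)/2}=\mu(d)$ such $\chi$. For even $d$ there are
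$$\tbinom{d-1}{d/2}+\tbinom{d-1}{d/2+1}=\mu(d).$$
This proves Theorem 3. ∎

## 8 Final Comments

1. The bound 7 of [1, 2] allows $F_n$ to depend on the site, while our theorems concern uniform systems. On the square lattice no bound exists without such a restriction. Consider
$$\ddot u_n=\exp(u_{n+e_1}+u_{n-e_1}+u_{n+e_2}+u_{n-e_2})+\kappa_nu_n^3,$$
where $\kappa_n=0$ on the diagonals $n_1+n_2=3,6,\dots,3M$ and $\kappa_n=1$ elsewhere. The determining equation gives $\dot\tau=0$, $a=0$ and $\ddot\beta=0$. It also gives $\kappa_n\beta_n=0$ and $\sum_{s\ne0}\beta_{n+s}=0$. So $\beta$ is supported on the $M$ diagonals and alternates in sign along each of them. Hence $\dim\mathfrak g=2M+1$, which is finite and arbitrarily large.

2. The exceptional scaling of Proposition 1 already occurs for nearest neighbour chains. The equation $\ddot u_n=(u_{n+1}-u_{n-1})^{-1}$ admits
$$\partial_t,\qquad t\partial_t+\sum u_n\partial_{u_n},\qquad\sum(-1)^nu_n\partial_{u_n},$$
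together with the shifts $1$, $t$, $(-1)^n$ and $(-1)^nt$. This seven-dimensional algebra is solvable. It is absent from the list in [1], where solvable algebras have dimension at most 6.

3. On the triangular lattice, Example 2 has an Abelian algebra of dimension 18. Example 1 has a nonsolvable algebra of dimension at least 15. Both exceed the values reported in [5] under the assumptions made there.

4. We have determined maximal dimensions, and have not classified the systems with smaller algebras. For the four small pairs $(d,V)$ excluded in Theorem 2, we have proved only the stated inequalities.
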